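\documentclass[12pt,a4paper]{amsart}

\usepackage[a4paper,total={6in,23.7cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\bu{\boldsymbol u}
\newcommand\bU{\boldsymbol U}
\newcommand\bff{\boldsymbol f}
\newcommand\bk{\boldsymbol k}
\newcommand\bA{\boldsymbol A}
\newcommand\bB{\boldsymbol B}
\newcommand\bC{\boldsymbol C}
\newcommand\bK{\boldsymbol K}
\newcommand\bphi{\boldsymbol\varphi}
\newcommand\bxi{\boldsymbol\xi}
\newcommand\UV{(\boldsymbol U,V)}
\newcommand\Ob{\overline\Omega}
\newcommand\cL{\mathcal L}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cB{\mathcal B}
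\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Degenerate regular patterns]{Instability and stability of degenerate regular patterns in reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ ordinary differential equations coupled to one reaction-diffusion equation with the Neumann boundary condition in a convex domain. Cygan, Marciniak-Czochra, Karch and Suzuki proved that a non-constant regular stationary solution is unstable if the Jacobi matrix of the ODE part is invertible at every point. For $n=1$, and more generally when zero is never a multiple eigenvalue of this matrix, we show that invertibility almost everywhere suffices. In space dimension at least two, this holds for all non-constant continuous stationary solutions of class $W^{1,1}$. For $n=2$ the assumption on the multiplicity cannot be dropped. We construct a system on an interval with a smooth monotone pattern which is asymptotically stable in the supremum norm, and whose Jacobi matrix is singular at only four points. Thus an attracting pattern in a model with one diffusing component need not have a singularity.
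\end{abstract}

\maketitle

\section{Introduction}

This paper concerns stationary solutions of the system
\begin{equation}\label{eq1}
\begin{aligned}
\bu_t&=\bff(\bu,v), && x\in\Ob,\quad t>0,\\
v_t&=\Delta v+g(\bu,v), && x\in\Omega,\quad t>0,\\
\partial_\nu v&=0, && x\in\partial\Omega,\quad t>0,
\end{aligned}
\end{equation}
where $\bu(x,t)\in\R^n$ and $v(x,t)\in\R$. The nonlinearities $\bff$, $g$ are of class $C^2$ and do not depend on $x$. The domain $\Omega\subset\R^N$ is bounded and smooth, and $\nu$ is its outer unit normal. Initial data are taken from $C(\Ob)^{n+1}$, and stability always means Lyapunov stability in this space. A stationary solution $\UV$ satisfies
\begin{equation}\label{stat}
\bff\UV=0,\qquad \Delta V+g\UV=0\quad\text{in }\Omega,\qquad \partial_\nu V=0\quad\text{on }\partial\Omega .
\end{equation}

By a theorem of Casten and Holland \cite{CH} and Matano \cite{Ma}, a scalar reaction-diffusion equation in a convex domain has no stable non-constant steady state. Kishimoto and Weinberger \cite{KW} extended this to cooperative systems, and Wang \cite{Wa} to cooperative reaction-diffusion-ODE systems. For problem \eqref{eq1} with $n=1$, Marciniak-Czochra, Karch and Suzuki \cite{MKS} derived instability from the autocatalysis condition $f_u>0$.

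The work closest to ours is that of Cygan, Marciniak-Czochra, Karch and Suzuki \cite{CMKS}. It deals with \emph{regular} solutions, for which $\bU$ is a $C^2$-function of $V$, and gives two criteria in terms of the matrix $\bA(x)=\bff_{\bu}(\bU(x),V(x))$.
\begin{enumerate}
\item A regular solution is unstable if some $\bA(x)$ has an eigenvalue with positive real part.
\item A non-constant regular solution in a convex domain is unstable if the set
\[
Z=\{x\in\Ob:\ \det\bA(x)=0\}
\]
is empty.
\end{enumerate}
Those authors also note that for $\bff\equiv0$, when $Z=\Ob$, a regular pattern may be stable without being asymptotically stable. Related and later papers construct stable discontinuous patterns \cite{CKMS}, establish linearisation principles at bounded steady states \cite{KMM}, and treat several diffusing components \cite{MCAM}. To our knowledge, the assumption $Z=\emptyset$ in the second criterion has not been weakened for general nonlinearities.

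Two questions remain. Does instability persist when $Z$ is a small set? Is it true, with no assumption on $Z$, that a non-constant regular solution in a convex domain is never \emph{asymptotically} stable? We answer both. If $Z$ has measure zero and zero is never a multiple eigenvalue of $\bA(x)$, then the pattern is unstable. The second condition is automatic for $n=1$, and ``measure zero'' cannot be replaced by ``small measure''. For $n=2$, however, we construct an asymptotically stable regular pattern for which $Z$ consists of four points.

The results are stated in Section \ref{sec:main}. In Section \ref{sec:lin} we study the linearised problem, and in Section \ref{sec:inst} we prove the instability theorems. Stable patterns are constructed in Section \ref{sec:stable}. The construction relies on a system of six ordinary differential equations, which is analysed in the Appendix.

\subsection*{Notation}
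Bold letters denote matrices and $\R^n$-valued quantities. We write $s(\cL)$ for the supremum of the real parts of the spectrum of $\cL$, $\Delta_\nu$ for the Neumann Laplacian, $|Z|$ for the Lebesgue measure of $Z$, and $D^+$ for the upper right derivative in time. Odd powers are denoted by $[s]^q=|s|^q\sgn s$. For $q\geq1$ we often use the inequality $|[s]^q-[s']^q|\geq2^{1-q}|s-s'|^q$. The value of a positive constant $C$ may change between formulas.

\section{Main results}\label{sec:main}

\begin{defi}
A continuous stationary solution is a pair $\UV\in C(\Ob)^{n+1}$ which satisfies \eqref{stat} in the weak sense. It is regular if $\bU=\bk(V)$ for some $\bk\in C^2(\R,\R^n)$.
\end{defi}

By elliptic regularity, $V\in W^{2,q}(\Omega)$ for all $q<\infty$, and so $V\in C^1(\Ob)$. Let $\bA,\bB,\bC,d$ be the derivatives $\bff_{\bu},\bff_v,g_{\bu},g_v$ evaluated at $(\bU(x),V(x))$. The linearised operator
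\[
\cL\begin{pmatrix}\bphi\\ \psi\end{pmatrix}
=\begin{pmatrix}\bA\bphi+\bB\psi\\ \Delta_\nu\psi+\bC\bphi+d\psi\end{pmatrix}
\]
generates an analytic semigroup on $C(\Ob)^{n+1}$, see \cite[Section 4]{CMKS}.

We begin with a nonlinear version of the first criterion above.

\begin{theorem}\label{thm:kin}
Let $\UV$ be a continuous stationary solution. Suppose that, for some $x_0\in\Ob$, the point $\bU(x_0)$ is an unstable equilibrium of the equation $\dot\bxi=\bff(\bxi,V(x_0))$. Then $\UV$ is unstable.
\end{theorem}

The next theorem reduces to the second criterion when $Z=\emptyset$ and the solution is regular.

\begin{theorem}\label{thm:main}
Let $\Omega$ be convex and let $\UV$ be a non-constant continuous stationary solution. Assume that it is regular, or that $N\geq2$ and $\bU\in W^{1,1}(\Omega)^n$. If $|Z|=0$, then the following holds.
\begin{enumerate}
\item[(a)] The semigroup $\{e^{t\cL}\}_{t\geq0}$ is unbounded on $C(\Ob)^{n+1}$.
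\item[(b)] Suppose that zero is an algebraically simple eigenvalue of $\bA(x)$ for each $x\in Z$, which is always so for $n=1$. Then $s(\cL)>0$ and $\UV$ is unstable.
\end{enumerate}
\end{theorem}

\begin{rem}
Part (b) applies to kinetics such as $f=v^2(v-u)$, where $U=V$ and $Z$ is the nodal set of $V$, provided that this set has measure zero. For $N\geq2$ it also covers some solutions which are not regular. An example is $f=v-u^3$ and $U=[V]^{1/3}$, when $\nabla V\neq0$ on the nodal set. Convexity cannot be omitted, as one sees by appending the equation $u_t=-u$ to Matano's stable scalar patterns \cite{Ma}.
\end{rem}

The assumption on the measure of $Z$ is optimal already for one ODE.

\begin{prop}\label{prop:small}
There is an interval $\Omega$ such that, for each $\varepsilon>0$, some system \eqref{eq1} with $n=1$ and $C^\infty$ nonlinearities has a stable non-constant regular stationary solution with $|Z|<\varepsilon$.
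\end{prop}

Our last result shows that Theorem \ref{thm:main}(b) fails without the assumption on the multiplicity. It also gives a negative answer to the second question of the Introduction.

\begin{theorem}\label{thm:stable}
Let $n=2$ and let $k\geq2$ be an integer. There exist an interval $\Omega$, nonlinearities $\bff,g$ of class $C^k$, and a regular stationary solution $\UV$ of \eqref{eq1} with the following properties.
\begin{enumerate}
\item[(i)] The function $V$ is real analytic and strictly increasing, and $\bU=(V,0)$.
\item[(ii)] The set $Z$ consists of four points, and both eigenvalues of $\bA(x)$ are negative for $x\notin Z$.
\item[(iii)] The solution $\UV$ is stable. Moreover, there are $C,\gamma>0$ such that every solution starting sufficiently close to it in $C(\Ob)^3$ satisfies
\[
\|\bu(t)-\bU\|_\infty+\|v(t)-V\|_\infty\leq C(1+t)^{-\gamma}\qquad\text{for all }t\geq0 .
\]
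\end{enumerate}
\end{theorem}

\begin{rem}
Appending equations $u_t=-u$ gives examples for every $n\geq2$. By Theorem \ref{thm:main}(a), their linearised semigroups are unbounded, so the stability is a nonlinear effect. The nonlinearities are designed for this purpose and do not come from a biological model. We do not know whether they can be chosen $C^\infty$ or analytic. Nor do we know whether asymptotic stability can occur for $n=1$; by Theorem \ref{thm:main}(b), this would require $|Z|>0$.
\end{rem}

\section{Linearised problem and its spectrum}\label{sec:lin}

\subsection{Localised perturbations}
Both the linearised problem and the exact problem for a perturbation of $\UV$ have the form
\begin{equation}\label{pert}
\bphi_t=\boldsymbol F(x,\bphi,\psi),\qquad \psi_t=\Delta_\nu\psi+G(x,\bphi,\psi).
\end{equation}
Here $\boldsymbol F$ and $G$ are continuous, vanish for $(\bphi,\psi)=0$, and are locally Lipschitz in $(\bphi,\psi)$ uniformly in $x$.

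\begin{lemma}\label{lem:loc}
Let $x_0\in\Ob$ and $\bxi\in\R^n$. Let $\chi_i\in C(\Ob,[0,1])$ satisfy $\chi_i(x_0)=1$ and have supports shrinking to $x_0$. Suppose that the solutions $(\bphi_i,\psi_i)$ of \eqref{pert} with data $(\chi_i\bxi,0)$ are uniformly bounded on $\Ob\times[0,T]$. Then $\bphi_i(x_0,\cdot)$ converges uniformly on $[0,T]$ to the solution of $\dot\bphi=\boldsymbol F(x_0,\bphi,0)$, $\bphi(0)=\bxi$.
\end{lemma}

\begin{proof}
Fix $q>N$. By the Gronwall inequality, $\|\bphi_i(t)\|_q+\|\psi_i(t)\|_q\leq C\|\chi_i\|_q$ on $[0,T]$. The $L^q$-$L^\infty$ estimate for the heat semigroup then gives
\[
\|\psi_i(t)\|_\infty\leq C\|\chi_i\|_q\int_0^t(t-t')^{-N/(2q)}\,dt'\longrightarrow0 .
\]
It remains to use continuous dependence for the ODE at $x_0$.
\end{proof}

Applied to the linearised problem, the lemma yields
\begin{equation}\label{semi}
|e^{t\bA(x)}|\leq\|e^{t\cL}\|\qquad\text{for all }x\in\Ob,\ t\geq0 .
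\end{equation}

\subsection{A positive eigenvalue}
In the next proof, the reduction to a family of scalar operators is taken from \cite{CMKS}, and the use of derivatives of $V$ as test functions goes back to \cite{CH,Ma}. The new issue is the limit $\lambda\to0$, in which the potentials need not converge uniformly or even remain bounded.

We use the following identity \cite[Theorem 3.1.1.1]{Gr}. If $V\in W^{2,2}(\Omega)$ and $\partial_\nu V=0$, then
\begin{equation}\label{reilly}
\int_\Omega(\Delta V)^2\,dx-\int_\Omega|D^2V|^2\,dx=\int_{\partial\Omega}\mathrm{II}(\nabla V,\nabla V)\,d\sigma ,
\end{equation}
where $\mathrm{II}$ is the second fundamental form of $\partial\Omega$, nonnegative for convex $\Omega$.

\begin{prop}\label{prop:eig}
Let $\Omega$ and $\UV$ be as in Theorem \ref{thm:main}, with $|Z|=0$. Assume that $\lambda-\bA(x)$ is invertible for all $\lambda>0$ and $x\in\Ob$, and that
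\begin{equation}\label{res}
\sup_{\lambda>0,\ x\in\Ob}\ \lambda\,|(\lambda-\bA(x))^{-1}|<\infty .
\end{equation}
Then $\cL$ has a positive eigenvalue.
\end{prop}

\begin{proof}
Put $q_\lambda=d+\bC(\lambda-\bA)^{-1}\bB$. The largest eigenvalue of $\Delta_\nu+q_\lambda$ is continuous in $\lambda>0$ and bounded as $\lambda\to\infty$. If it equals $\lambda$ and $\psi$ is its eigenfunction, then $((\lambda-\bA)^{-1}\bB\psi,\psi)$ is an eigenvector of $\cL$. Suppose that this never happens. Then the largest eigenvalue is always smaller than $\lambda$, so
\begin{equation}\label{form}
\int_\Omega\big(|\nabla\phi|^2-q_\lambda\phi^2+\lambda\phi^2\big)\,dx\geq0\qquad\text{for all }\phi\in W^{1,2}(\Omega),\ \lambda>0 .
\end{equation}

\emph{Step 1. The limit $\lambda\to0$.}
Off $Z$, and thus almost everywhere, $q_\lambda\to q_0=d-\bC\bA^{-1}\bB$. Differentiating $\bff\UV=0$ gives $\bA\bU_{x_j}+\bB V_{x_j}=0$. Hence
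\[
q_\lambda V_{x_j}=dV_{x_j}+\bC\bU_{x_j}-\lambda\bC(\lambda-\bA)^{-1}\bU_{x_j},\qquad
q_0\nabla V=\nabla\big(g\UV\big).
\]
By \eqref{res}, the functions $q_\lambda|\nabla V|^2$ are dominated by $C(1+|\nabla\bU|)\in L^1(\Omega)$.

For a regular solution we have $\bff(\bk(v),v)=0$ on the non-degenerate interval $V(\Ob)$. Thus $\bB=-\bA\bk'(V)$, and $q_\lambda$ is uniformly bounded by \eqref{res}. We set $\cO=\Ob$ in this case and $\cO=\Ob\setminus Z$ otherwise. In both cases, $q_\lambda$ is uniformly bounded on compact subsets of $\cO$.

Let $\mathcal T$ be the linear space of those $\phi\in W^{1,2}(\Omega)$ which satisfy $|\phi|\leq C(|\nabla V|+\one_M)$ for some $C$ and some compact $M\subset\cO$. Dominated convergence in \eqref{form} gives
\[
Q(\phi):=\int_\Omega\big(|\nabla\phi|^2-q_0\phi^2\big)\,dx\geq0\qquad\text{for all }\phi\in\mathcal T .
\]

\emph{Step 2. Derivatives of $V$.}
Integration by parts shows that
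\[
\int_\Omega q_0|\nabla V|^2\,dx=\int_\Omega\nabla\big(g\UV\big)\cdot\nabla V\,dx=\int_\Omega(\Delta V)^2\,dx .
\]
By \eqref{reilly}, $\sum_jQ(V_{x_j})=-\int_{\partial\Omega}\mathrm{II}(\nabla V,\nabla V)\,d\sigma\leq0$. Therefore each $Q(V_{x_j})$ vanishes, and
\begin{equation}\label{II}
\mathrm{II}(\nabla V,\nabla V)=0\quad\text{on }\partial\Omega .
\end{equation}
The null vectors of a nonnegative quadratic form constitute a linear space. So $Q(|\partial_eV|)=Q(\partial_eV)=0$ for every direction $e$, and $|\partial_eV|$ minimises $Q$ on $\mathcal T$. It is therefore a nonnegative weak solution of $\Delta\phi+q_0\phi=0$ in $\cO\cap\Omega$, with the Neumann condition on $\cO\cap\partial\Omega$. Local $W^{2,q}$-regularity, the strong maximum principle and the Hopf lemma show that its zero set is relatively open in $\cO$. Consequently,
\begin{equation}\label{alt}
\text{on each component of $\cO$, either $\partial_eV\equiv0$ or $\partial_eV$ has no zeros.}
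\end{equation}
At a maximum point of $V$ we have $\nabla V=0$, by the Neumann condition if this point lies on $\partial\Omega$. In the regular case, \eqref{alt} now implies that $\UV$ is constant, which is a contradiction.

\emph{Step 3. The case $N\geq2$ and $\cO=\Ob\setminus Z$.}
In $\cO$ we have $\partial_e\bU=-\bA^{-1}\bB\,\partial_eV$. Suppose that $\nabla V$ vanishes at a point of $\cO$. By \eqref{alt}, $\UV$ is constant on the component containing this point, and so is $\det\bA$. This component is then closed and hence equal to $\Ob$, which is impossible. Thus $\nabla V\neq0$ on $\cO$.

For $x\in\cO\cap\Omega$, choose a direction $e\perp\nabla V(x)$. By \eqref{alt}, both $\UV$ and $\det\bA$ are constant along the line $x+\R e$ as long as it stays in $\cO$. Hence the whole closed chord of $\Ob$ through $x$ in the direction $e$ lies in $\cO$.

Let $x^*$ be a point of $\Ob$ farthest from the origin. It is an extreme point of $\Ob$, and $\mathrm{II}$ is positive definite on a neighbourhood $\Gamma\subset\partial\Omega$ of $x^*$. By \eqref{II}, $\nabla V=0$ on $\Gamma$. Since $|Z|=0$, there are points $x_i\in\cO\cap\Omega$ tending to $x^*$. As $x^*$ is extreme, an endpoint of the chord through $x_i$ tends to $x^*$ along a subsequence. For large $i$ this endpoint belongs to $\Gamma\cap\cO$, which is a contradiction.
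\end{proof}

\section{Instability of degenerate steady states}\label{sec:inst}

\begin{proof}[Proof of Theorem \ref{thm:kin}]
Suppose that $\UV$ is stable. Given $\varepsilon>0$, there is $\delta>0$ such that perturbations of size at most $\delta$ remain of size at most $\varepsilon$. By Lemma \ref{lem:loc}, solutions of $\dot\bxi=\bff(\bxi,V(x_0))$ which start within $\delta$ of $\bU(x_0)$ remain within $\varepsilon$ of it. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) If the semigroup were bounded, then \eqref{semi} and the Laplace transform would give \eqref{res}. By Proposition \ref{prop:eig}, $\cL$ would have a positive eigenvalue, contradicting the boundedness.

(b) The growth bound of an analytic semigroup equals the spectral bound of its generator. So if $s(\bA(x))>0$ for some $x$, then $s(\cL)>0$ by \eqref{semi}.

Assume now that $s(\bA(x))\leq0$ for all $x$. By compactness, it suffices to verify \eqref{res} for small $\lambda$ and for $x$ near a given point of $Z$. There $\bA(x)$ has exactly one eigenvalue $\lambda_0(x)$ close to zero. It is simple, hence real, and so $\lambda_0(x)\leq0$. Its spectral projection $\boldsymbol P(x)$ is continuous, and
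\[
\lambda(\lambda-\bA(x))^{-1}=\frac{\lambda}{\lambda-\lambda_0(x)}\,\boldsymbol P(x)+O(\lambda)
\]
is bounded. Proposition \ref{prop:eig} again gives $s(\cL)>0$.

Finally, we use a theorem of Shatah and Strauss \cite[Theorem 1]{SS}, as in \cite{CMKS}. It states that zero is an unstable solution of $w_t=\cL w+\mathcal N(w)$ if $\cL$ generates a $C_0$-semigroup on a Banach space, $s(\cL)>0$, and $\mathcal N$ is continuous with $\|\mathcal N(w)\|\leq C\|w\|^2$ near zero. Since $\bff,g\in C^2$, it applies in $C(\Ob)^{n+1}$.
\end{proof}

\section{Existence of stable regular stationary solutions}\label{sec:stable}

Throughout this section and the Appendix, $m\geq k+1$ is a fixed odd integer and
\[
p=m-1+\frac1m .
\]

We first describe the idea informally. We start from an unstable steady state of $v_t=v_{xx}+v^3$ and add reaction terms which vanish at equilibrium. Near two points $x_1,x_2$ these terms tie $v$ to a slowly moving ODE variable. This removes the exponential instability but leaves a slow drift. The drift can be reversed by a force at $x_2$ which opposes the velocity at $x_1$, although a local reaction term cannot produce such a force directly. The ODE variables near $x_1$ therefore emit a small oscillation, whose frequency is proportional to their rate of change. Diffusion carries it to $x_2$, where it is rectified into the required force.

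Feedback which vanishes at every equilibrium is known in control theory under the names washout filter \cite{HLA} and derivative feedback \cite{MVHN}. We also use the classical ideas of singular perturbation and averaging \cite{Kh}, and of robust stability of homogeneous systems \cite{Ro}. We prove the versions that we need.

\subsection{The profile}
Let $V''+V^3=0$, $V(0)=-1$ and $V'(0)=0$. Let $L$ be the first positive zero of $V'$, and put $\Omega=(0,L)$. Then
\[
V(L-x)=-V(x),\qquad V'=J(V),\quad\text{where } J(v)=\sqrt{(1-v^4)/2}.
\]
The equation $y''+3V^2y=0$ is solved by $V'$ and by $y=-V-xV'$. The latter satisfies
\[
y(0)=1,\qquad y'(0)=0,\qquad y'(L)=L .
\]
Fix $x_1\in(0,L/2)$ such that $y>0$ on $[0,x_1]$, and put $x_2=L-x_1$. Denote by $\mathsf e_j$ the Dirac measure at $x_j$. For $c>0$, let $H_0:W^{1,2}(\Omega)\to W^{1,2}(\Omega)^*$ be the operator associated with the form
\begin{equation}\label{h0}
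\mathfrak h(\phi)=\int_\Omega(\phi'^2-3V^2\phi^2)\,dx+c\,\phi(x_1)^2+c\,\phi(x_2)^2 .
\end{equation}

\begin{lemma}\label{lem:K}
For large $c$, the form $\mathfrak h$ is coercive and the matrix $\bK$ with entries $K_{ij}=(H_0^{-1}\mathsf e_j)(x_i)$ satisfies $K_{12}=K_{21}>0$. Moreover, with $b_0=L/y(x_1)^2>0$,
\begin{equation}\label{gain}
\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}=\bK\begin{pmatrix}c\psi_1\\ c\psi_2-\eta\end{pmatrix}
\quad\text{implies}\quad \eta=-b_0\psi_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_0$ be symmetric about $L/2$, equal to $y/y(x_1)$ on $[0,x_1]$, and equal to $V'/V'(x_1)$ on $[x_1,x_2]$. It is positive and continuous. For some $c_0\in\R$, it solves the Neumann problem for $-\phi_0''-3V^2\phi_0+c_0(\mathsf e_1+\mathsf e_2)=0$. Testing with $\phi^2/\phi_0$ gives
\[
\mathfrak h(\phi)=\int_\Omega\phi_0^2\,|(\phi/\phi_0)'|^2\,dx+(c-c_0)\big(\phi(x_1)^2+\phi(x_2)^2\big),
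\]
so $\mathfrak h$ is coercive for $c>c_0$. The minimum of $\mathfrak h$ under the constraints $\phi(x_j)=\psi_j$ is the quadratic form of $\bK^{-1}$. It equals
\[
(c-c_0)(\psi_1^2+\psi_2^2)+(\psi_1-\psi_2)^2\Big(\int_{x_1}^{x_2}\phi_0^{-2}\,dx\Big)^{-1}.
\]
Its off-diagonal coefficient is negative, and so $K_{12}>0$.

Under the hypothesis of \eqref{gain}, the function $\Psi=H_0^{-1}(c\psi_1\mathsf e_1+(c\psi_2-\eta)\mathsf e_2)$ satisfies $\Psi(x_j)=\psi_j$. It therefore solves the Neumann problem for $-\Psi''-3V^2\Psi=-\eta\mathsf e_2$. In particular, $\Psi=\Psi(0)y$ on $[0,x_2]$. Testing with $y(L-x)$ gives $-\eta y(x_1)=L\Psi(0)=L\psi_1/y(x_1)$.
\end{proof}

From now on such a $c$ is fixed.

\subsection{A finite-dimensional model}
For $X=(\varphi_1,\varphi_2,\varphi_3,\varphi_4,r_3,r_4)\in\R^6$, put
\[
|X|_*=\max\{|\varphi_1|,\dots,|\varphi_4|,|r_3|^m,|r_4|^m\}.
\]
Given two inputs $\psi_1,\psi_2$, set $\psi_3=\psi_1$ and $\psi_4=\psi_2$, and consider
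\begin{equation}\label{model}
\begin{aligned}
\dot\varphi_j&=\alpha_j(\psi_j-\varphi_j)^m, && j=1,\dots,4,\\
\dot r_j&=\beta_j\big([\gamma_j(\psi_j-\varphi_j)]^p-[r_j^m]^p\big), && j=3,4 .
\end{aligned}
\end{equation}
The dot is the derivative with respect to a time variable $\tau$. We abbreviate \eqref{model} as $\dot X=\cF(X,(\psi_1,\psi_2))$, and we close the system by the relation
\begin{equation}\label{loop}
\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}=\cG(X):=\bK\begin{pmatrix}c\varphi_1+S(r_3^m)\\ c\varphi_2-r_4^m\end{pmatrix}.
\end{equation}
In problem \eqref{eq1} every point $x$ carries its own ODE. We therefore need a stability statement for families of approximate solutions coupled through their mean.

\begin{prop}\label{prop:model}
There exist positive constants $\alpha_j,\beta_j,\gamma_j$ with $\alpha_1=\alpha_2=1$, a number $R\geq2$, and a Lipschitz function $S$, smooth on $\R\setminus\{0\}$ and satisfying $S(2\rho)=2S(\rho)$, such that for each $\varepsilon>0$ there are $\theta,T>0$ with the following property.

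Let $\pi$ be a probability measure on a compact set of parameters $\xi$. Let $X(\xi,\tau)$, $0\leq\tau\leq\tau^*$, be jointly continuous and of class $C^1$ in $\tau$. Assume that, for all $\xi$ and $\tau$,
\begin{equation}\label{family}
|X(\xi,0)|_*\leq2,\qquad \Big|\dot X-\cF\Big(X,\int\cG(X)\,d\pi\Big)\Big|\leq\theta .
\end{equation}
Then $|X|_*\leq R$ for $0\leq\tau\leq\tau^*$, and $|X|_*\leq\varepsilon$ for $T\leq\tau\leq\tau^*$.
\end{prop}

The proof is given in the Appendix.

\subsection{The nonlinearities}
For a small $\ell>0$, to be fixed later, put
\[
v_1=V(x_1),\qquad v_2=V(x_2),\qquad v_3=v_1+6\ell,\qquad v_4=v_2+6\ell .
\]
Let $E(s)=e^{-1/|s|}$ and $E(0)=0$, so that $E(s)^2=E(s/2)$. Choose smooth functions on $\R$ as follows.
\begin{itemize}
\item $0\leq a\leq1$, $a(v_j+s)=E(s)$ for $|s|\leq2\ell$, and $a$ vanishes only at $v_1,\dots,v_4$.
\item $\alpha\geq\min_j\alpha_j$, and $\alpha(v_j+s)=\alpha_j$ for $|s|\leq2\ell$.
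\item $\vartheta\geq0$ equals $1$ on $[-2\ell,2\ell]$ and is supported in $(-3\ell,3\ell)$.
\item $\kappa$ is even, nonincreasing in $|s|$, equal to $1$ near zero, and supported in $(-\ell/2,\ell/2)$.
\item $\chi\geq0$ has integral $1$ and is supported in $[-1/m,1/m]$.
\end{itemize}
The function
\[
\varpi(s)=\frac{\kappa(s)-\kappa(2s)}{2|s|\log2}
\]
is a smooth probability density. Write $\bu=(w,r)$, $z=v-w$ and $s_j=v-v_j$, and define
\begin{align*}
f_1&=\alpha(v)z^m+a(v)^2z,\\
f_2&=-a(v)r+\sum_{j=1,2}\vartheta(s_j)\Big(\frac{E(s_j)-E(s_j)^2}{|s_j|}\,z-r^m\Big)
+\sum_{j=3,4}\vartheta(s_j)\beta_j\big([\gamma_jz]^p-[r^m]^p\big),\\
g&=v^3+J(v)(g_1+g_2+g_3+g_4).
\end{align*}
Here, with $\lambda=-\log|r|^m$,
\begin{gather*}
g_j=-c\,\varpi(s_j)z-\frac{c}{2\log2}\,\kappa(2s_j)r\qquad(j=1,2),\\
g_3=\lambda\chi(\lambda s_3)S(r^m),\qquad g_4=-\lambda\chi(\lambda s_4)r^m .
\end{gather*}
The last two formulas are used for small $r\neq0$. We set $g_3=g_4=0$ at $r=0$ and cut these functions off smoothly in $r$, so that every $g_j$ is supported in $\{|s_j|\leq\ell/2\}$. The products $Jg_j$ are extended by zero.

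Since $S(2\rho)=2S(\rho)$, the derivatives of $g_3$ and $g_4$ of order $i$ are $O(|r|^{m-i}\lambda^{i+1})$ as $r\to0$. Since also $p>m-1$, both $\bff$ and $g$ are of class $C^{m-1}$, and hence of class $C^k$. On the line $z=r=0$ we have $\bff=0$ and $g=v^3$. Thus $\bU=(V,0)$ and $V$ form a regular stationary solution. The matrix $\bA$ is triangular with diagonal entries $-a(V)^2$ and $-a(V)$. This proves parts (i) and (ii) of Theorem \ref{thm:stable}.

\subsection{Decay of perturbations}
Put $\varphi=w-V$ and $\psi=v-V$, so that $z=\psi-\varphi$. On the interval $I_j=\{x:|V(x)-v_j|\leq\ell\}$ we use $s=V(x)-v_j$ as a coordinate. It is bi-Lipschitz uniformly in $\ell$, and $ds=J(V)\,dx$ and $s_j=s+\psi$.

Let $H_\ell$ be the operator obtained by replacing $\phi(x_j)^2$ with $\int_{I_j}\varpi\phi^2\,ds$ in \eqref{h0}. As an operator from $W^{1,2}(\Omega)$ to its dual, $H_\ell-H_0$ has norm at most $C\ell^{1/2}$. So the operators $H_\ell$ are uniformly coercive for small $\ell$.

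We measure $\psi$ in the space $\cH=W^{3/4,2}(\Omega)\subset C^{1/4}(\Ob)$, normed so that $\|\cdot\|_\infty\leq\|\cdot\|_\cH$. By interpolation, this norm is equivalent to $\|H_\ell^{3/8}\cdot\|_2$, uniformly in $\ell$. The spectral theorem then gives, with $C$ independent of $\ell$,
\begin{equation}\label{smooth}
\|e^{-tH_\ell}\|_{\cH\to\cH}\leq Ce^{-t/C},\qquad \|e^{-tH_\ell}\|_{\cH^*\to\cH}\leq Ct^{-3/4}e^{-t/C}.
\end{equation}

For a small $\delta\in\{2^{-1},2^{-2},\dots\}$, put $\Lambda=\log(1/\delta)$ and define $s_\pm=s_\pm(\delta)$ by
\[
\frac1{s_\pm}=(m-1)\Lambda\mp\sqrt\Lambda,\qquad\text{so that}\qquad E(s_\pm)=\delta^{m-1}e^{\pm\sqrt\Lambda}.
\]
Note that $s_+-s_-=O(\Lambda^{-3/2})$. On $I_1$ and on $I_2$ we introduce
\[
\hat\varphi(s)=\varphi(s)+|s|\,r(s),\qquad \mu(s)=\varphi(s)-\hat\varphi(s/2).
\]
Let $\cB_\delta$ be the set of $(\varphi,r,\psi)\in C(\Ob)^2\times\cH$ such that
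\begin{itemize}
\item $\|\psi\|_\cH\leq\delta$, $\|\varphi\|_\infty\leq\delta$ and $\|r\|_\infty^m\leq\delta$;
\item on $I_1$ and $I_2$, we have $|r|\leq\delta\Lambda$, and $|\mu(s)|\leq\delta|s|^{1/4}$ for $2s_+(\delta)\leq|s|\leq\ell$.
\end{itemize}
This set is a neighbourhood of zero in $C(\Ob)^2\times\cH$.

\begin{lemma}\label{lem:step}
There are $\ell,T',C>0$ such that the following holds for all sufficiently small $\delta=2^{-i}$. A perturbation starting in $\cB_\delta$ exists for $0\leq t\leq T'\delta^{1-m}$, satisfies $|\varphi|+|r|^m+|\psi|\leq C\delta$ during this time, and belongs to $\cB_{\delta/2}$ at $t=T'\delta^{1-m}$.
\end{lemma}

\begin{proof}
Put $\tau=\delta^{m-1}t$. We work on the maximal time interval, within $0\leq\tau\leq T'$, on which
\begin{equation}\label{boot}
\|\psi\|_\cH\leq R'\delta .
\end{equation}
The parameters will be chosen in the order $R'\geq2$, $\varepsilon$, $\ell$, $T'$, $\delta$. In this proof, the constants $C,C_0,C_1$ depend on none of them, and $C'$ depends only on $R'$. The symbols $O$ and $o$ refer to $\delta\to0$ with the other parameters fixed, uniformly in space, time and the initial data.

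\emph{Step 1. Pointwise bounds.}
Since $\varphi_t$ has the sign of $\psi-\varphi$, we have $|\varphi|\leq R'\delta$ and $|z|\leq2R'\delta$. On $I_3$ and $I_4$, the function $|r|$ decreases whenever $|r|^m>\gamma_j|z|$, so $|r|^m\leq C'\delta$ there. Outside $I_1\cup\dots\cup I_4$ we have
\begin{equation}\label{rout}
D^+|r|\leq-a_\ell|r|+O(\delta)
\end{equation}
with some $a_\ell>0$, so $|r|^m\leq\delta$ there. On $I_1$ and $I_2$ we claim that
\begin{equation}\label{rin}
D^+|r|\leq\delta^m-|r|^m\qquad\text{if } |s|\leq s_-\ \text{ or }\ |r|\geq m\Lambda|z| .
\end{equation}
Indeed, for $|s|\leq s_-$ the term of $f_2$ containing $z$ is $O(\delta^m\Lambda e^{-\sqrt\Lambda})$. For $|s|\geq s_-$ its modulus is at most $a(v)m\Lambda|z|$.

It follows that $|r|\leq C'\delta\Lambda$ on $I_1\cup I_2$, and that
\[
|r|\leq\delta\min\big\{\Lambda,\ C(1+\tau^{-1/(m-1)})\big\}\qquad\text{for }|s|\leq s_- .
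\]
As $m\geq3$, we obtain on each of these two intervals
\begin{equation}\label{inner}
\int_{|s|\leq s_+}|r|\,ds\leq C\delta\,\one_{\{\tau\leq1/(2\Lambda)\}}+o(\delta).
\end{equation}

\emph{Step 2. The function $\mu$.}
Consider $I_1$ or $I_2$, and let $|s|\geq s_+(\delta/2)$. Then $E(s)\geq2^{1-m}\delta^{m-1}e^{\sqrt\Lambda}$. The quotients $E(s+\psi)/E(s)$ and $|s|/|s+\psi|$ are $1+O(\delta\Lambda^2)$, while $z^m$ and $r^m$ are $O(\delta^m\Lambda^m)$. The equations for $w$ and $r$ therefore give
\[
\hat\varphi_t=E(s)^2z+\big(E(s)-E(s)^2\big)z-E(s)|s|r+E(s)O(\delta/\Lambda)
=E(s)\big(\psi-\hat\varphi+O(\delta/\Lambda)\big).
\]
In the same way, for $|s|\geq2s_+(\delta/2)$,
\[
\varphi_t=E(s/2)\big(\psi-\varphi+O(\delta/\Lambda)\big).
\]
Thus $\varphi(s)$ and $\hat\varphi(s/2)$ relax at the same rate. We subtract the two equations and use $\cH\subset C^{1/4}$ and $1/\Lambda=o(|s|^{1/4})$. For $|s|\geq2s_+(\delta/2)$ this yields
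\begin{equation}\label{mu}
D^+|\mu|\leq E(s/2)\Big(-|\mu|+|s|^{1/4}\big(C\|\psi\|_\cH+o(\delta)\big)\Big).
\end{equation}
In particular, $|\mu(s)|\leq C'\delta|s|^{1/4}$ for $|s|\geq2s_+(\delta)$.

\emph{Step 3. The equation for $\psi$.}
Define probability measures $\pi_j$ on $I_j$ by
\[
d\pi_j=\one_{\{s_-\leq|s|\leq2s_-\}}\frac{ds}{2|s|\log2}\quad(j=1,2),\qquad
d\pi_j=\Lambda\chi(\Lambda s)\,ds\quad(j=3,4).
\]
We claim that
\begin{equation}\label{psi}
\psi_t+H_\ell\psi=F+\mathcal R,\qquad F=c\varphi\,\pi_1+c\varphi\,\pi_2+S(r^m)\,\pi_3-r^m\,\pi_4,
\end{equation}
where
\begin{equation}\label{rem}
\|\mathcal R\|_{\cH^*}\leq\delta\big(C\,\one_{\{\tau\leq1/(2\Lambda)\}}+C'\ell^{1/4}+o(1)\big).
\end{equation}
First, $v^3-V^3=3V^2\psi+O(\delta^2)$. Replacing $J(v)$ by $J(V)$, and $s_j$ by $s$ in $g_1$ and $g_2$, produces errors $O(\delta^2\Lambda)$.

Let $j\in\{1,2\}$ and $\|\phi\|_\cH\leq1$. Using $r=(\hat\varphi-\varphi)/|s|$ for $|s|\geq s_+$, we find after these replacements that
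\[
\frac{2\log2}{c}\int_{I_j}(g_j+c\varpi\psi)\phi\,ds
=\int_{|s|\geq s_+}\frac{\kappa(s)\varphi-\kappa(2s)\hat\varphi}{|s|}\,\phi\,ds-\int_{|s|\leq s_+}r\phi\,ds .
\]
The last integral is controlled by \eqref{inner}. We substitute $s/2$ for $s$ in the term containing $\hat\varphi$. The first integral on the right then becomes
\[
\int_{s_+\leq|s|\leq2s_+}\varphi\phi\,\frac{ds}{|s|}
+\int_{|s|\geq2s_+}\kappa(s)\Big(\varphi(s)\big(\phi(s)-\phi(s/2)\big)+\mu(s)\phi(s/2)\Big)\frac{ds}{|s|}.
\]
The first term equals $2\log2\int\varphi\phi\,d\pi_j+o(\delta)$, because $s_+/s_-\to1$. By Step 2, the modulus of the second term is at most $C'\delta\int_0^\ell s^{-3/4}\,ds\leq C'\delta\ell^{1/4}$.

Now let $j\in\{3,4\}$. We compare $g_j$ with the density, with respect to $ds$, of the $j$-th term of $F$. At points where $|r|^m\leq\delta/\Lambda^2$, both are $O(\delta/\Lambda)$. At the other points $\lambda=\Lambda+O(\log\Lambda)$. There $\lambda\chi(\lambda s_j)-\Lambda\chi(\Lambda s)$ is $O(\log\Lambda)$, and it vanishes for $|s|\geq1/\Lambda$. The $L^1$-norm of the difference is thus $o(\delta)$, and \eqref{rem} follows.

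\emph{Step 4. Elimination of $\psi$.}
We have $a(v)^2=o(\delta^{m-1})$ on the supports of $\pi_1,\pi_2$, and $a(v)=O(\delta^m)$ on the supports of $\pi_3,\pi_4$. For $\xi=(\xi_1,\dots,\xi_4)$ in the support of $\pi=\pi_1\otimes\dots\otimes\pi_4$, let $X(\xi,\tau)$ have the components
\[
\varphi_j=\delta^{-1}\varphi(\xi_j,t),\qquad r_j=\delta^{-1/m}r(\xi_j,t).
\]
These functions satisfy \eqref{model} up to errors $o(1)$, with $\delta^{-1}\psi(\xi_j,t)$ in place of $\psi_j$. In particular, $|\dot X|\leq C'$ and $\|F_t\|_1\leq C'\delta^m$.

Let $F^0$ be the measure obtained from $F$ by moving its part in $I_1\cup I_3$ to $x_1$ and its part in $I_2\cup I_4$ to $x_2$. Put $\Psi=H_0^{-1}F^0$. Since $S(\delta\rho)=\delta S(\rho)$, we have
\begin{equation}\label{Psi}
\begin{pmatrix}\Psi(x_1)\\ \Psi(x_2)\end{pmatrix}=\delta\int\cG(X)\,d\pi,\qquad
\|\Psi\|_\cH\leq C_1\delta\sup_\xi|X|_* .
\end{equation}
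Moreover, $\|H_\ell^{-1}F-\Psi\|_{W^{1,2}}\leq C'\delta\ell^{1/2}$.

The function $\tilde\psi=\psi-H_\ell^{-1}F$ solves $\tilde\psi_t+H_\ell\tilde\psi=\mathcal R-H_\ell^{-1}F_t$, and $\|\tilde\psi(0)\|_\cH\leq C\delta$. We apply the Duhamel formula with \eqref{smooth} and \eqref{rem}. Since $\delta^{1-m}/\Lambda\to\infty$, we obtain
\begin{equation}\label{quasi}
\|\psi-\Psi\|_\cH\leq\delta\big(C_0\,\one_{\{\tau<1/\Lambda\}}+C'\ell^{1/4}+o(1)\big).
\end{equation}

\emph{Step 5. Decay of $\psi$.}
Set $R'=C_0+C_1R+2$, with $R$ from Proposition \ref{prop:model}. For $\varepsilon\in(0,1)$, take $\theta$ and $T$ from that proposition. Since $|X|_*\leq1$ initially and $|\dot X|\leq C'$, we have $|X|_*\leq2$ for $\tau\leq1/\Lambda$. For $\tau\geq1/\Lambda$, relations \eqref{Psi}, \eqref{quasi} and the H\"older continuity of $\psi$ give
\[
\Big|\dot X-\cF\Big(X,\int\cG(X)\,d\pi\Big)\Big|\leq C'\ell^{1/4}+o(1).
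\]
Choose $\ell$ so small that $C'\ell^{1/4}<\min\{\theta,\varepsilon\}$, both here and in \eqref{quasi}. For small $\delta$, Proposition \ref{prop:model} applies from the time $\tau=1/\Lambda$ on. It yields $\|\psi\|_\cH\leq(R'-1)\delta$, which improves \eqref{boot}. By continuity and the bounds of Step 1, the solution exists and satisfies \eqref{boot} up to $\tau=T'$. The proposition also gives
\[
\|\psi\|_\cH\leq(C_1+1)\varepsilon\delta\qquad\text{for }T+1\leq\tau\leq T' .
\]

\emph{Step 6. Return to $\cB_{\delta/2}$.}
Whenever $|\varphi|>|\psi|$, we have $D^+|\varphi|\leq-(\min_j\alpha_j)(|\varphi|-|\psi|)^m$. Hence $|\varphi|,|z|\leq C\varepsilon\delta$ on all of $\Ob$, from some value of $\tau$ on which does not depend on $\delta$. If $T'$ is large enough, the following estimates therefore hold at $\tau=T'$.
\begin{itemize}
\item On $I_3\cup I_4$, the equation for $r$ gives $|r|^m\leq C\varepsilon\delta$.
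\item On $I_1\cup I_2$, inequality \eqref{rin} gives $|r|\leq C\varepsilon\delta\Lambda+C\delta$.
\item Elsewhere, \eqref{rout} gives $r=O(\delta)$.
\item For $|s|\geq2s_+(\delta/2)$, inequality \eqref{mu} gives $|\mu|\leq(C\varepsilon+o(1))\delta|s|^{1/4}$. Indeed, $\mu=O(\delta\Lambda)$ at all times, and the damping rate with respect to $\tau$ is at least $2^{1-m}e^{\sqrt\Lambda}$.
\end{itemize}
The constants $C$ do not depend on $\varepsilon$ or $\ell$. So if $\varepsilon$ was chosen small enough, these estimates place the solution in $\cB_{\delta/2}$ for all small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Only (iii) remains to be shown. Fix a small $\delta=2^{-i}$. By parabolic smoothing, every perturbation which is sufficiently small in $C(\Ob)^3$ stays smaller than $\delta$ for $t\leq1$ and lies in $\cB_\delta$ at $t=1$. We now iterate Lemma \ref{lem:step}. The solution is global and satisfies $|\varphi|+|r|^m+|\psi|\leq C\delta$ for all $t$, which proves stability. For each $j$, it enters $\cB_{2^{-j}\delta}$ by the time $C(2^{-j}\delta)^{1-m}$. Hence
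\[
|\varphi|+|r|^m+|\psi|\leq C(1+t)^{-1/(m-1)},
\]
and (iii) holds with $\gamma=1/(m(m-1))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Keep $\Omega$, $V$, $\varpi$ and $H_\ell$ as above, for any small $\ell$. Let $\tilde a\geq0$ be a smooth function with the zero set $[v_1-\ell,v_1+\ell]\cup[v_2-\ell,v_2+\ell]$. Define
\[
f=\tilde a(v)(v-u),\qquad g=v^3-cJ(v)\big(\varpi(v-v_1)+\varpi(v-v_2)\big)(v-u).
\]
Then $(V,V)$ is a regular stationary solution, and $|Z|\leq C\ell$.

Put $\varphi=u-V$, $\psi=v-V$ and $M(t)=\|\varphi(0)\|_\infty+\sup_{[0,t]}\|\psi\|_\infty$. The ODE gives $\|\varphi(t)\|_\infty\leq M(t)$. As long as $M\leq\ell/2$, the function $\varphi$ does not change on the supports of $\varpi(V-v_j)$. Therefore $\psi_t+H_\ell\psi=O(M(0)+M(t)^2)$, with constants depending on $\ell$. The semigroup $e^{-tH_\ell}$ decays exponentially on $C(\Ob)$, so $M(t)\leq C_\ell(M(0)+M(t)^2)$. By continuity, $M(t)\leq2C_\ell M(0)$ for all $t$ if $M(0)$ is small.
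\end{proof}

\appendix

\section{Stability of the finite-dimensional model}

All systems in this Appendix are invariant under the scaling
\begin{equation}\label{scale}
(\varphi_j,r_j,\tau)\mapsto(2\varphi_j,\,2^{1/m}r_j,\,2^{1-m}\tau).
\end{equation}
Balls are taken with respect to $|\cdot|_*$, restricted to the variables present. We call a system \emph{attracting} if the solutions starting in any given ball are uniformly bounded and tend to zero uniformly. Uniqueness of solutions is not required.

By \eqref{scale} and iteration, a system is attracting as soon as there is $T$ such that the solutions starting in the unit ball are uniformly bounded on $[0,T]$ and lie in the ball of radius $1/2$ at time $T$. This leads to the first of two principles which we use repeatedly.

\smallskip
\noindent\textbf{Approximation.} Consider an attracting system whose solutions from the unit ball stay in the ball of radius $R_0$. Consider also a system with a large parameter, which has the same variables (called slow) and possibly one more (called fast). Start its solutions in the unit ball, and stop them at a fixed time $T$ or when the slow variables reach the size $R_0+1$. Suppose that the following holds for every $T$ as the parameter tends to infinity.
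\begin{enumerate}
\item[(A1)] Every sequence of stopped solutions has a subsequence whose slow variables converge uniformly to a solution of the attracting system.
\item[(A2)] The fast variable stays bounded. At time $T$ it differs by $o(1)$ from a fixed continuous function of the slow variables, which vanishes at zero.
\end{enumerate}
Then the second system is attracting for all large values of the parameter. Indeed, by (A1) no solution is stopped before $T$. If $T$ is large, (A1) and (A2) place all variables in the ball of radius $1/2$ at time $T$.

\smallskip
\noindent\textbf{Fast relaxation.} Let $\zeta_i$ and $\zeta_i^*$ be uniformly bounded real functions of $\tau$, with $\zeta_i\in C^1$, and let $M_ih_i\to\infty$. Suppose that the oscillation of $\zeta_i^*$ on intervals of length $h_i$ tends to zero uniformly. Suppose also that for each $e>0$ there is $c_e>0$ such that, for large $i$,
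\[
\dot\zeta_i\,\sgn(\zeta_i-\zeta_i^*)\leq-c_eM_i\qquad\text{whenever }|\zeta_i-\zeta_i^*|\geq e .
\]
Then $\zeta_i-\zeta_i^*\to0$ uniformly outside an initial interval of length $h_i$. Indeed, for large $i$ the distance from $\zeta_i$ to the number $\zeta_i^*(\tau)$ decreases on $[\tau-h_i,\tau]$ with speed at least $c_eM_i$ whenever it exceeds $2e$.

\begin{lemma}\label{lem:ode}
There are $\alpha_j,\beta_j,\gamma_j$ and $S$, of the form described in Proposition \ref{prop:model}, for which the system $\dot X=\cF(X,\cG(X))$ is attracting.
\end{lemma}

\begin{proof}
Take $\alpha_1=\alpha_2=\gamma_3=1$ and $\alpha_3=\epsilon^2$. Write
\[
\rho=r_3^m,\qquad \eta=r_4^m,\qquad Y=(\varphi_1,\varphi_2,\varphi_3,r_3).
\]
We pass through four systems, fixing one parameter in each step. In all of them, $\varphi_1,\varphi_2,\varphi_3$ obey \eqref{model} with the inputs \eqref{loop}. In the first three we take $S=0$. Then
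\[
\psi_1-\varphi_3-\rho=K_{12}(\eta_0-\eta),\qquad
\eta_0=\eta_0(Y):=\frac{cK_{11}\varphi_1+cK_{12}\varphi_2-\varphi_3-\rho}{K_{12}} .
\]

\emph{Step 1. Choice of $\epsilon$.}
The first system has the unknowns $(\varphi_1,\varphi_2,\varphi_3,\rho)$ and is closed by
\[
\eta=\eta_0,\qquad \dot\rho=\epsilon\eta^m .
\]
Thus $\psi_1=\varphi_3+\rho$. Put $z_1=\psi_1-\varphi_1$. Eliminating $c\varphi_2-\eta$ from \eqref{loop} gives $\psi_2=b\psi_1+b'z_1$ with some constants $b,b'$. With $\hat z=b\psi_1-\varphi_2$, the quantities $(z_1,\hat z,\psi_1,\varphi_3)$ are linear coordinates, and
\begin{align*}
\dot z_1&=\dot\psi_1-z_1^m, & \dot{\hat z}&=b\dot\psi_1-(\hat z+b'z_1)^m,\\
\dot\psi_1&=\epsilon\eta^m+\epsilon^2(\psi_1-\varphi_3)^m, & \dot\varphi_3&=\epsilon^2(\psi_1-\varphi_3)^m .
\end{align*}
If $z_1=\hat z=0$, then $\varphi_1=\psi_1$ and $\varphi_2=\psi_2$. By \eqref{gain} and linearity,
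\[
|\eta+b_0\psi_1|\leq C(|z_1|+|\hat z|).
\]
Consider the norm
\[
W=\max\{B^2|z_1|,\ B|\hat z|,\ |\psi_1|,\ |\varphi_3|/2\}.
\]
Fix $B$ so large that $W\leq1$ implies $|b'z_1|\leq1/(2B)$ and $|\eta+b_0\psi_1|\leq b_0/2$.

On $\{W=1\}$ we have $|\dot\psi_1|\leq C\epsilon$. So for small $\epsilon$ the vector field points strictly inwards on the faces $|z_1|=B^{-2}$ and $|\hat z|=B^{-1}$. On the faces $|\psi_1|=1$,
\[
\psi_1\dot\psi_1\leq-\epsilon(b_0/2)^m+3^m\epsilon^2<0 .
\]
On the faces $|\varphi_3|=2$ we have $\varphi_3\dot\varphi_3<0$. By homogeneity, $D^+W\leq-c_\epsilon W^m$ with $c_\epsilon>0$, and the system is attracting. We fix such an $\epsilon$.

\emph{Step 2. Choice of $\beta_3$.}
When $S=0$, the equation for $r_3$ in \eqref{model} implies
\[
\dot\rho=\Phi(Y,\eta):=m\beta_3r_3^{m-1}\big([\rho+K_{12}(\eta_0-\eta)]^p-[\rho]^p\big).
\]
The function $\Phi$ is nonincreasing in $\eta$ and vanishes at $\eta=\eta_0$. So the equation $\epsilon\eta^m=\Phi(Y,\eta)$ has a unique solution $\eta^*(Y)$. It is continuous in $Y$ and lies between $0$ and $\eta_0$. The second system consists of the equations for $Y$ in \eqref{model}, with $\eta=\eta^*(Y)$.

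Let $\beta_3\to\infty$. Along stopped solutions, $\dot\rho=\epsilon(\eta^*)^m$ and $\dot\varphi_j$ are bounded. Hence a subsequence converges uniformly. Consider a compact time interval on which the limit of $\eta_0$ has no zero. For large $\beta_3$, neither $\eta_0-\eta^*$ nor $\dot r_3$ changes sign there, and
\[
\beta_3\int|\eta_0-\eta^*|^p\,d\tau\leq C\Big|\int\dot r_3\,d\tau\Big|\leq C .
\]
At times where the limit of $\eta_0$ vanishes, $|\eta_0-\eta^*|\leq|\eta_0|\to0$. Thus $\eta_0-\eta^*\to0$ in measure, and the limit solves the first system. This is (A1), and there is no fast variable. We fix $\beta_3$ so that the second system is attracting.

\emph{Step 3. Choice of $\beta_4$.}
The third system has the unknowns $(Y,r_4)$. It consists of the equations for $Y$ with $\eta=r_4^m$, and of
\begin{equation}\label{avg}
\dot r_4=\beta_4\big([\Phi(Y,\eta)/\epsilon]^{p/m}-[\eta]^p\big).
\end{equation}
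The expression in parentheses is continuous and has the sign of $\eta^*(Y)-\eta$. Along stopped solutions, $r_4$ is therefore bounded and $Y$ is Lipschitz, uniformly in $\beta_4$. Fast relaxation, with $M=\beta_4$ and $h=\beta_4^{-1/2}$, shows that $r_4-[\eta^*(Y)]^{1/m}\to0$ uniformly for $\tau\geq h$ as $\beta_4\to\infty$. This gives (A1) and (A2), with $r_4$ as the fast variable. We fix $\beta_4$ so that the third system is attracting.

\emph{Step 4. Choice of $S$, $\alpha_4$ and $\gamma_4$.}
Since $p\neq m$, there is a smooth $1$-periodic function $P$ such that
\[
\int_0^1P\,ds=0,\qquad \int_0^1[P]^{p/m}\,ds=1 .
\]
To obtain one, mollify the step function equal to $2$ on a third of the period and to $-1$ on the rest, and multiply it by a suitable real constant. For a large integer $\omega$, put
\[
S(\rho)=\frac{\omega}{\epsilon K_{21}}\int_0^\rho P(\omega^2\log_2|s|)\,ds,\qquad \gamma_4=\omega^2,\qquad \alpha_4=\omega^{2m+1}.
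\]
Then $S$ is Lipschitz, smooth away from zero, and satisfies $S(2\rho)=2S(\rho)$. Integration by parts gives $|S(\rho)|\leq C|\rho|/\omega$. The fourth system is $\dot X=\cF(X,\cG(X))$, with the slow variables $(Y,r_4)$ and the fast variable $\varphi_4$. We let $\omega\to\infty$.

Along stopped solutions, $\psi_1$, $\psi_2$, $\varphi_4$ and $\dot Y$ are bounded. Put
\[
\zeta=\omega^2(\psi_2-\varphi_4),\qquad \Theta=P(\omega^2\log_2|\rho|)\,\dot\rho/\epsilon ,
\]
with $\Theta=0$ where $\rho=0$. Then $\Theta$ is bounded, $\dot\varphi_4=\omega\zeta^m$, and $\dot r_4=\beta_4([\zeta]^p-[\eta]^p)$. Differentiating \eqref{loop} gives $\dot\psi_2=\omega\Theta+O(1+|\zeta|^p)$. Hence
\begin{equation}\label{zeta}
\omega^{-3}\dot\zeta=\Theta-\zeta^m+O\big((1+|\zeta|^p)/\omega\big).
\end{equation}
Since $p<m$, this implies $D^+|\zeta|\leq\omega^3(C-|\zeta|^m/2)$ for large $\omega$. As $|\zeta(0)|\leq C\omega^2$, we obtain
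\begin{equation}\label{zb}
\int|\zeta|^m\,d\tau\leq C,\qquad\text{and}\qquad |\zeta|\leq C\quad\text{for }\tau\geq\omega^{-3}.
\end{equation}
The second bound gives (A2). The first bound and the H\"older inequality show that the functions $r_4$ are equicontinuous. So $(Y,r_4)$ converges uniformly along a subsequence to some $(\bar Y,\bar r_4)$. Since $S\to0$, the derivatives $\dot Y$ also converge uniformly, and $\bar Y$ solves the equations for $Y$ with $S=0$. In particular, $\dot\rho\to\bar\Phi:=\Phi(\bar Y,\bar r_4^m)$.

It remains to derive \eqref{avg}. We have
\[
\Theta=\frac m\epsilon\,r_3^{m-1}P\big(\omega^2\log_2|r_3|^m\big)\,\dot r_3 .
\]
The factor multiplying $\dot r_3$ is bounded, and it is Lipschitz in $\tau$ with constant $C\omega^2$. The functions $\dot r_3$ are equicontinuous. So the oscillation of $\Theta$ on intervals of length $h=\omega^{-5/2}$ tends to zero. We apply fast relaxation to \eqref{zeta} for $\tau\geq\omega^{-3}$, with $M=\omega^3$. It gives $\zeta-[\Theta]^{1/m}\to0$ uniformly for $\tau\geq2h$. Together with \eqref{zb}, this yields
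\[
[\zeta]^p-[\dot\rho/\epsilon]^{p/m}\,\big[P(\omega^2\log_2|\rho|)\big]^{p/m}\longrightarrow0\quad\text{in }L^1 .
\]
The product in this formula is bounded, and it tends to zero where $\bar\Phi=0$. On a compact interval where $\bar\Phi\neq0$ we also have $\bar r_3\neq0$. There the functions $\log_2|\rho|$ converge in $C^1$ to a function with non-vanishing derivative. We take $\log_2|\rho|$ as the variable of integration and use that $[P]^{p/m}$ has mean $1$. It follows that the product converges weakly to $[\bar\Phi/\epsilon]^{p/m}$.

Thus the limit satisfies \eqref{avg}, and (A1) holds. The fourth system is attracting for large $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Take the parameters from Lemma \ref{lem:ode}. The vector field $\cF(X,\cG(X))$ of the closed system is locally Lipschitz.

Suppose that a family satisfies the second inequality in \eqref{family} and stays in a fixed ball. Any two of its members $X$, $X'$ receive the same input. Hence
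\begin{align*}
D^+|\varphi_j-\varphi_j'|&\leq-C^{-1}|\varphi_j-\varphi_j'|^m+2\theta,\\
D^+|r_j-r_j'|&\leq-C^{-1}|r_j-r_j'|^{mp}+C|\varphi_j-\varphi_j'|+2\theta .
\end{align*}
If $\theta$ is small, the diameter of the family thus falls and stays below any prescribed number, after a time which does not depend on the family. If the initial diameter is also small, this holds from the start. By the uniform continuity of $\cF$ and $\cG$ on bounded sets, each member then solves the closed system with an arbitrarily small error.

We first prove boundedness. Choose $R_0,T_0$ such that exact solutions from the unit ball stay in the ball of radius $R_0$ and lie in the ball of radius $1/2$ at time $T_0$. Solutions from the unit ball with a sufficiently small error then stay in the ball of radius $R_0+1/2$ on $[0,T_0]$ and return to the unit ball at time $T_0$. By the previous paragraph and iteration, there is $\theta_0>0$ such that families with $|X(\xi,0)|_*\leq\theta_0$ and errors at most $\theta_0$ never reach the size $R_0+1$.

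Applying the inverse of \eqref{scale} $i$ times multiplies $|X|_*$ by $2^{-i}$ and the errors by at most $2^{-ip}$. Fix $i$ with $2^{1-i}\leq\theta_0$. Then every family satisfying \eqref{family} with $\theta\leq1$ stays in the ball of radius $R=2^i(R_0+1)$.

Finally, let $\varepsilon>0$. Choose $T_1$ such that exact solutions from the ball of radius $R$ have size at most $\varepsilon/2$ at time $T_1$. Solutions with a sufficiently small error then have size at most $\varepsilon$ at that time. For small $\theta$, each member of the family is such a solution from some time $T_2$ on, where $T_2$ does not depend on the family. Applying this on the intervals $[\tau-T_1,\tau]$, we obtain $|X(\xi,\tau)|_*\leq\varepsilon$ for all $\tau\geq T:=T_1+T_2$.
\end{proof}

\end{document}
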